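\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\id}{\operatorname{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}

\numberwithin{equation}{section}

\begin{document}

\title[Ritt swaps and intertwined germs]{Ritt swaps and convergent intertwined germs tangent to the identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Call $r$ power series $x+O(x^2)$ \emph{siblings} if they generate a non-abelian group under composition and satisfy $r-1$ relations which, together with finitely many coefficients, determine them up to conjugacy. \'Ecalle and Vallet discovered formal solutions of such systems of relations and found that they generically diverge. We show that convergent siblings exist. We give four with real coefficients and five with integer coefficients, all rational functions of degree at most two. The groups they generate have vanishing first $\ell^2$-Betti number and are not residually free. The relations come from comparing the decompositions of a quartic rational function with their mirror images. The case of two germs remains open.
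\end{abstract}

\maketitle

\section{Introduction}

\'Ecalle and Vallet showed in~\cite{EV} that two non-commuting formal diffeomorphisms of $(\CC,0)$ may satisfy a nontrivial group relation for no elementary reason. They called such pairs \emph{twins}. Some of their twins converge, but these are not tangent to the identity. For series tangent to the identity, that is, of the form $x+O(x^2)$, the relation is solved one coefficient at a time, and they found that the resulting series generically diverge. Further formal relations were studied by Nakai and Yanai~\cite{NY}.

This leaves the problem of whether convergent germs tangent to the identity can be intertwined in this way. Other constructions of groups of germs do not answer it. Cohen's theorem~\cite{Cohen} gives free groups of algebraic germs tangent to the identity (see~\cite[Section 1]{CD}). Brudnyi~\cite{Br} embeds every finitely generated fully residually free group into the formal series tangent to the identity. Cantat, Cerveau, Guirardel, and Souto~\cite{CCGS} embed surface groups into the group of convergent germs. Non-abelian free groups and the surface groups in question have at least two more generators than relations, so that after allowing for conjugation there are more unknown functions than equations. For twins the two numbers agree.

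With more than two generators the mere existence of a relation means little, since one may adjoin a redundant generator. We therefore use the following definition. The series $f_1,\ldots,f_r\in x+x^2\CC[[x]]$ are \emph{siblings} if they generate a non-abelian group and there are $r-1$ relations among them, and an integer $N$, such that every formal solution of these relations which is congruent to $(f_1,\ldots,f_r)$ modulo $x^N$ is simultaneously conjugate to $(f_1,\ldots,f_r)$.

Our main result is that convergent siblings exist. To our knowledge no example was known for any $r$. Throughout, $\varphi=(1+\sqrt5)/2$.

\begin{thm}
\label{thm:main}
Each of the tuples
\[
\left(\frac{x}{1+x},\ \frac{x}{1+\varphi x},\ \frac{x}{1+x^2},\ \frac{x}{1+\varphi^2x^2}\right)
\]
and
\[
\left(\frac{x}{1+x},\ \frac{x}{1+x^2},\ \frac{x}{1+4x^2},\ \frac{x}{1+9x^2},\ \frac{x}{1+16x^2}\right)
\]
consists of siblings. The first satisfies the three relations~\eqref{eq:golden}, and the second satisfies the four relations~\eqref{eq:integral}. In either case, every formal solution of the relations which generates a non-abelian group and agrees with the given tuple modulo $x^3$ is conjugate to it. In particular, one may take $N=4$.
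\end{thm}

Theorem~\ref{thm:main} settles the existence problem when the number of germs is not prescribed. It does not settle the original case of twins: we do not know whether there are convergent examples with $r=2$, or with $r=3$.

As abstract groups, these examples also differ from those mentioned above.

\begin{cor}
\label{cor:betti}
Each of the two groups generated by the tuples of Theorem~\ref{thm:main} has vanishing first $\ell^2$-Betti number. Neither is residually free.
\end{cor}

Apart from one commutation relation, all of our relations come from a single identity, which is simplest in the coordinate $z=1/x$. Write $t=1/z$. The series tangent to the identity then form the group $\GG=z+\CC[[t]]$, whose law we write as juxtaposition. Set
\[
T_a(z)=z+a \qquad\text{and}\qquad J_c(z)=z+\frac{c}{z}.
\]
These correspond to $x/(1+ax)$ and $x/(1+cx^2)$.

\begin{thm}
\label{thm:identity}
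Let $m$, $n$, and $d=m+n$ be nonzero complex numbers, and put
\[
V(m,n)=T_{m+2n}\,J_{m^2}^{-1}\,T_{-2d}\,J_{n^2}\,T_{4m+2n}\,J_{n^2}^{-1}\,T_{-2d}\,J_{m^2}\,T_{m+2n}.
\]
Then $V(m,n)=J_{nd}\,T_{2d}\,J_{nd}^{-1}$ in $\GG$.
\end{thm}

Behind Theorem~\ref{thm:identity} is the classical fact that the quotient of the projective line by a Klein four-group has three decompositions into quadratic maps. Passing from one to another is an analogue for rational functions of the basic identities of Ritt~\cite{Ritt}, which Medvedev and Scanlon~\cite{MS} call \emph{Ritt swaps}. We use the fact that each quadratic factor is odd about a suitable center, while their composite in general is not. Conjugating a swap by $z\mapsto -z$ thus gives a second swap involving the same four maps $J_c$, and one of these maps can be eliminated between the two.

In Section~\ref{sec:relations} we prove Theorem~\ref{thm:identity}, write down the two systems of relations, and compute their linear parts. In Section~\ref{sec:rigidity} we prove a general rigidity criterion, Theorem~\ref{thm:criterion}, and deduce Theorem~\ref{thm:main} and Corollary~\ref{cor:betti}. The method of studying a relation through the first terms of its Campbell--Hausdorff series is that of \'Ecalle and Vallet~\cite{EV}.

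\section{Relations among quadratic germs}
\label{sec:relations}

\subsection{Ritt swaps and their mirror images}

We begin with the swap itself.

\begin{lem}
\label{lem:swap}
Let $m$, $n$, and $d=m+n$ be nonzero complex numbers. Then
\[
(T_{n+d}J_{m^2}T_{-n-d})\,J_{nd}=(T_{-m}J_{n^2}T_{m})\,(T_dJ_{md}T_{-d}).
\]
\end{lem}

\begin{proof}
We have $T_pJ_cT_{-p}(z)=z+c/(z-p)$. Moreover,
\[
z+\frac{nd}{z}-(n+d)=\frac{(z-n)(z-d)}{z}
\qquad\text{and}\qquad
z+\frac{md}{z-d}+m=\frac{z(z-n)}{z-d}.
\]
The two sides of the asserted identity are therefore
\[
z+\frac{nd}{z}+\frac{m^2z}{(z-n)(z-d)}
\qquad\text{and}\qquad
z+\frac{md}{z-d}+\frac{n^2(z-d)}{z(z-n)}.
\]
By partial fractions, both are equal to
\[
z+\frac{nd}{z}+\frac{md}{z-d}-\frac{mn}{z-n}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:identity}]
Put $Q(m,n)=T_{-2m-n}J_{n^2}^{-1}T_{2d}J_{m^2}T_{-m-2n}$. Rearranging Lemma~\ref{lem:swap} gives
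\[
Q(m,n)=J_{md}T_{-d}J_{nd}^{-1}.
\]
Changing the signs of $m$ and $n$ does not change $md$ or $nd$. Hence also
\[
Q(-m,-n)=J_{md}T_{d}J_{nd}^{-1}.
\]
It follows that $V(m,n)=Q(m,n)^{-1}Q(-m,-n)=J_{nd}T_{2d}J_{nd}^{-1}$.
\end{proof}

\subsection{The two systems}

Since $\varphi^2=\varphi+1$, the product $nd$ equals $1$ for $(m,n)=(1,-\varphi)$ and equals $\varphi^2$ for $(m,n)=(\varphi,1)$. Theorem~\ref{thm:identity} thus gives the last two of the following relations among $T_1$, $T_\varphi$, $J_1$, and $J_{\varphi^2}$:
\begin{equation}
\label{eq:golden}
\begin{aligned}
T_1T_\varphi&=T_\varphi T_1,\\
V(1,-\varphi)&=J_1T_{2-2\varphi}J_1^{-1},\\
V(\varphi,1)&=J_{\varphi^2}T_{2+2\varphi}J_{\varphi^2}^{-1}.
\end{aligned}
\end{equation}
Here $T_{i+j\varphi}$ stands for $T_1^iT_\varphi^j$ when $i,j\in\ZZ$.

For the second system we use different factorizations $n\cdot d$ of the same integer, namely
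\[
4=1\cdot4=4\cdot1,\qquad 3=1\cdot3=3\cdot1,\qquad 12=3\cdot4=2\cdot6.
\]
Theorem~\ref{thm:identity} gives the following relations among $T_1$, $J_1$, $J_4$, $J_9$, and $J_{16}$:
\begin{equation}
\label{eq:integral}
\begin{aligned}
V(3,1)&=J_4T_8J_4^{-1},\\
V(-3,4)&=J_4T_2J_4^{-1},\\
V(2,1)&=V(-2,3)^3,\\
V(1,3)^3&=V(4,2)^2.
\end{aligned}
\end{equation}
Indeed, both sides of the third relation equal $J_3T_6J_3^{-1}$, and both sides of the fourth equal $J_{12}T_{24}J_{12}^{-1}$.

\subsection{Words and symbols}

We now treat these expressions as words. Fix an additive subgroup $\Lambda\subseteq\CC$ and a finite set $C\subseteq\CC^\times$, both containing $1$. Let $\WW$ be the free product of $\{T_a:a\in\Lambda\}\cong\Lambda$ with the free group on the letters $J_c$ for $c\in C$. Let $\rho_0:\WW\to\GG$ be the homomorphism sending each letter to the germ of the same name.

\begin{Def}
Let $\omega$ be the automorphism of $\WW$ which sends $T_a$ to $T_{-a}$ and fixes each $J_c$. A word $w$ is \emph{reversible} if $\omega(w)=w^{-1}$.
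\end{Def}

The words $V(m,n)$ and $J_cT_aJ_c^{-1}$ are reversible, and so are their powers.

\begin{Def}
Let $\tau:\WW\to\Lambda$ be the homomorphism with $\tau(T_a)=a$ and $\tau(J_c)=0$. The \emph{symbol} of $w\in\WW$ is the linear form $\sigma(w)$ in the variables $y=(y_c)_{c\in C}$, with coefficients in $\CC[[\xi]]$, defined by
\begin{equation}
\label{eq:cocycle}
\sigma(T_a)=0,\qquad \sigma(J_c)=y_c,\qquad \sigma(ww')=e^{\tau(w')\xi}\sigma(w)+\sigma(w').
\end{equation}
\end{Def}

The coefficients of $\sigma(w)$ are specializations of the Fox derivatives~\cite{Fox} of $w$. We write $\bc\in\CC^C$ for the vector whose $c$th coordinate is $c$.

\begin{lem}
\label{lem:symbol}
Let $m,n\in\Lambda$ satisfy $m^2,n^2\in C$ and $d=m+n\neq0$.
\begin{enumerate}
\item If $w=J_cT_aJ_c^{-1}$, then $\sigma(w)=(e^{\tau(w)\xi}-1)y_c$.
\item If $w$ is a positive power of $V(m,n)$, then
\[
\sigma(w)=(e^{\tau(w)\xi}-1)\Big(E_{m,n}(y)+\frac{\xi^2}{6}F_{m,n}(y)+O(\xi^4)\Big),
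\]
where $E_{m,n}$ and $F_{m,n}$ are linear forms over $\CC$ with
\[
E_{m,n}(y)=\frac{n\,y_{m^2}+(2m+n)\,y_{n^2}}{d},
\qquad
F_{m,n}(\bc)=5m^2n^2+2mn^3-m^3n.
\]
In particular, $E_{m,n}(\bc)=nd$.
\end{enumerate}
\end{lem}

\begin{proof}
By~\eqref{eq:cocycle}, an occurrence of $J_c^{\pm1}$ contributes $\pm e^{p\xi}y_c$, where $p$ is the sum of the translations to its right. This proves (1). It also shows that $\sigma(w)/(e^{\tau(w)\xi}-1)$ does not change when $w$ is replaced by a positive power. For (2) we may thus take $w=V(m,n)$. Then $\tau(w)=2d$ and
\[
\sigma(w)=(e^{(m+2n)\xi}-e^{m\xi})\,y_{m^2}+(e^{(3m+2n)\xi}-e^{-m\xi})\,y_{n^2},
\]
so that
\[
\frac{\sigma(w)}{e^{2d\xi}-1}=\frac{\sinh(n\xi)}{\sinh(d\xi)}\,y_{m^2}+\frac{\sinh((2m+n)\xi)}{\sinh(d\xi)}\,y_{n^2}.
\]
We have
\[
\frac{\sinh(a\xi)}{\sinh(d\xi)}=\frac ad\Big(1+(a^2-d^2)\frac{\xi^2}{6}+O(\xi^4)\Big).
\]
This gives the formula for $E_{m,n}$, and
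\begin{align*}
F_{m,n}(\bc)&=\frac{n^3m^2+(2m+n)^3n^2}{d}-nd^3\\
&=n^2(8m^2+5mn+n^2)-n(m+n)^3,
\end{align*}
which expands to the stated value.
\end{proof}

\section{Rigidity for reversible relations}
\label{sec:rigidity}

It remains to show that the relations of Section~\ref{sec:relations} determine the germs. We first isolate the properties which the proof uses.

\begin{conv}
\label{conv}
In this section $\Lambda$, $C$, $\WW$, and $\rho_0$ are as above, and we are given finitely many relations $w_j=w_j'$ with the following properties.
\begin{enumerate}
\item The words $w_j,w_j'\in\WW$ are reversible and $\rho_0(w_j)=\rho_0(w_j')$.
\item The numbers $\tau(w_j)$ and $\tau(w_j')$ have a common value $\tau_j\neq0$.
\item There are linear forms $E_j$ and $F_j$ over $\CC$ with
\[
\sigma(w_j)-\sigma(w_j')=(e^{\tau_j\xi}-1)\Big(E_j(y)+\frac{\xi^2}{6}F_j(y)+O(\xi^4)\Big).
\]
\item The common kernel of the forms $E_j$ is the line $\CC\bc$.
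\item The linear system $E_j(y)+F_j(\bc)=0$, for all $j$, has no solution $y\in\CC^C$.
\end{enumerate}
\end{conv}

\begin{prop}
\label{prop:check}
The last two relations of~\eqref{eq:golden} satisfy Convention~\ref{conv} with $\Lambda=\ZZ+\ZZ\varphi$ and $C=\{1,\varphi^2\}$. The relations~\eqref{eq:integral} satisfy it with $\Lambda=\ZZ$ and $C=\{1,4,9,16\}$.
\end{prop}

\begin{proof}
Conditions (1), (2), and (3) follow from Theorem~\ref{thm:identity} and Lemma~\ref{lem:symbol}, as does the equality $E_j(\bc)=0$.

For~\eqref{eq:golden}, Lemma~\ref{lem:symbol} shows that the system in (5) is
\begin{align*}
\varphi^2y_1-\varphi^{-1}y_{\varphi^2}+(2\varphi+3)&=y_1,\\
\varphi y_1+\varphi^{-2}y_{\varphi^2}+(5\varphi+4)&=y_{\varphi^2}.
\end{align*}
These equations require the single form $\varphi^{-1}y_{\varphi^2}-\varphi y_1$ to take the two distinct values $2\varphi+3$ and $5\varphi+4$. This proves (4) and (5).

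For~\eqref{eq:integral}, the system is
\begin{align*}
\tfrac14(y_9+7y_1)+24&=y_4,\\
4y_9-2y_{16}+444&=y_4,\\
\tfrac13(y_4+5y_1)+16&=3y_4-y_9+96,\\
\tfrac14(3y_1+5y_9)+96&=\tfrac16(2y_{16}+10y_4)+256.
\end{align*}
Subtracting a multiple of $\bc$, we may assume that $y_1=0$. The first three equations then have the unique solution
\[
(y_4,y_9,y_{16})=(132,432,1020).
\]
Its uniqueness proves (4). The last equation becomes $636=816$, which proves (5).
\end{proof}

\begin{Def}
A \emph{solution} is a homomorphism $\rho:\WW\to\GG$ with $\rho(w_j)=\rho(w_j')$ for all $j$. It is \emph{admissible} if $\rho(T_a)=z+a+O(t)$ for all $a\in\Lambda$, $\rho(J_c)=z+O(t)$ for all $c\in C$, and $\rho(J_c)\neq\id$ for some $c$.
\end{Def}

The solution $\rho_0$ is admissible. So is every conjugate of an admissible solution, because taking the constant term is a homomorphism from $\GG$ to $\CC$.

\begin{thm}
\label{thm:criterion}
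Under Convention~\ref{conv}, every admissible solution is conjugate in $\GG$ to $\rho_0$.
\end{thm}

We prove Theorem~\ref{thm:criterion} in the Lie algebra of $\GG$. For $u\in\CC[[t]]$, let $\exp(u)$ be the time-one flow of $u\,d/dz$. The map $\exp:\CC[[t]]\to\GG$ is a bijection (see, for instance,~\cite[Section 1]{CD}). It transforms composition into the Campbell--Hausdorff series for the bracket $[u,v]=u'v-uv'$, where a prime on a series denotes $d/dz$. Thus
\begin{equation}
\label{eq:bracket}
[t^i,t^j]=(j-i)\,t^{i+j+1}.
\end{equation}
We write $\ord$ for the order of vanishing in $t$.

Given an admissible solution $\rho$, put $X=\log\rho(T_1)$ and $Y_c=\log\rho(J_c)$. Then $X=1+O(t)$ and $Y_c=O(t)$. The logarithm of $\rho(T_a)$ commutes with $X$, and $[u,X]=0$ means that $u/X$ is constant. Comparing constant terms gives $\rho(T_a)=\exp(aX)$.

The relations therefore say that the Lie series
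\[
R_j(X,Y)=\frac{\log w_j-\log w_j'}{\tau_j}
\]
vanish, where the words are evaluated at $T_a=\exp(aX)$ and $J_c=\exp(Y_c)$. In the next lemma we regard the $R_j$ as elements of the completed free Lie algebra on $X$ and the $Y_c$. We give $X$ weight $1$ and each $Y_c$ weight $2$, and we let $\xi$ act by $\xi u=[u,X]$.

\begin{lem}
\label{lem:lie}
There are Lie polynomials $H_j$, of degree one in $X$ and degree two in $Y$, such that
\begin{equation}
\label{eq:Rj}
R_j=\xi E_j(Y)+\tfrac16\xi^3F_j(Y)+H_j(X,Y)+(\text{terms of weight}\geq7).
\end{equation}
Moreover, some linear combination $R$ of the $R_j$ has the form
\[
R=P(X,Y)+(\text{terms of weight}\geq7),
\]
where $P$ is homogeneous of weight $5$ and, for some constant $B$,
\begin{equation}
\label{eq:P}
P(X,\bc u)=\xi^3u+B\,[u,\xi u]
\end{equation}
identically in $X$ and $u$.
\end{lem}

\begin{proof}
The logarithm of a reversible word changes sign when $X$ is replaced by $-X$. It therefore involves only terms of odd degree in $X$, and these have odd weight.

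Modulo the terms of degree at least two in $Y$, the $Y_c$ generate an abelian ideal. For $S$ in this ideal we have
\[
\exp(S)\exp(aX)=\exp(aX)\exp(e^{a\xi}S).
\]
By~\eqref{eq:cocycle}, a word $w$ thus evaluates in this quotient to $\exp(\tau(w)X)\exp(\sigma(w))$, with $Y_c$ substituted for $y_c$. When $\tau(w)\neq0$, the part of the Campbell--Hausdorff formula which is linear in the second variable gives
\[
\log w\equiv\tau(w)X+\frac{\tau(w)\xi}{e^{\tau(w)\xi}-1}\,\sigma(w).
\]
Conditions (2) and (3) now give the terms of~\eqref{eq:Rj} of degree at most one in $Y$. Every other term of odd weight at most $5$ has degree one in $X$ and degree two in $Y$. This proves~\eqref{eq:Rj}.

By condition (5) there are scalars $\lambda_j$ with $\sum\lambda_jE_j=0$ and $\sum\lambda_jF_j(\bc)=6$. Put $R=\sum\lambda_jR_j$. Its part of weight $3$ vanishes. Every Lie monomial of degree one in $X$ and degree two in $u$ is a multiple of $[u,[u,X]]$, so~\eqref{eq:P} follows.
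\end{proof}

We return to series in $t$. The next lemma determines the first coefficients of an admissible solution.

\begin{lem}
\label{lem:leading}
We have $B=-6$. For every admissible solution there is some $\gamma\in\CC$ with
\[
X=1+O(t^2)\qquad\text{and}\qquad Y_c=c\,(t+\gamma t^2)+O(t^3)\quad\text{for all }c\in C.
\]
\end{lem}

\begin{proof}
Write $X=1+bt+O(t^2)$. By~\eqref{eq:bracket},
\begin{equation}
\label{eq:xi}
\xi t^i=-i\,t^{i+1}+b(1-i)\,t^{i+2}+O(t^{i+3}).
\end{equation}
In particular, $\xi$ raises the order of a nonzero element of $t\CC[[t]]$ by exactly one.

Let $k=\min_c\ord Y_c$, so that $1\leq k<\infty$. By~\eqref{eq:bracket}, a Lie monomial of weight $W$ and of degree $q\geq1$ in $Y$ has order at least $W-1+q(k-1)$, and hence at least $W+k-2$. The equation $R_j=0$ therefore gives $\ord E_j(Y)\geq k+2$. By condition (4),
\[
Y=\bc u+O(t^{k+2}),
\]
where $u=Y_1$ has order exactly $k$. Replacing $Y$ by $\bc u$ changes $P(X,Y)$ by $O(t^{k+5})$. The equation $R=0$ thus gives
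\begin{equation}
\label{eq:u}
\xi^3u+B\,[u,\xi u]=O(t^{k+5}).
\end{equation}
The first term has order exactly $k+3$, and the second has order at least $2k+2$. This forces $k=1$.

Write $u=\mu t+\gamma t^2+O(t^3)$ with $\mu\neq0$. From~\eqref{eq:bracket} and~\eqref{eq:xi} we obtain
\begin{align*}
\xi u&=-\mu t^2-2\gamma t^3+O(t^4),\\
\xi^2u&=2\mu t^3+(b\mu+6\gamma)t^4+O(t^5),\\
\xi^3u&=-6\mu t^4-(8b\mu+24\gamma)t^5+O(t^6),\\
[u,\xi u]&=-\mu^2t^4-4\mu\gamma t^5+O(t^6).
\end{align*}
The coefficient of $t^4$ in~\eqref{eq:u} gives $B\mu=-6$. The constant $B$ does not depend on the solution, and $\mu=1$ for $\rho_0$. Hence $B=-6$, and $\mu=1$ for every admissible solution. The coefficient of $t^5$ in~\eqref{eq:u} is now $-8b$, so $b=0$.
\end{proof}

Once these coefficients are normalized, no freedom remains.

\begin{lem}
\label{lem:unique}
If an admissible solution $\rho$ has $X=1$ and $Y=\bc t+O(t^3)$, then $\rho=\rho_0$.
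\end{lem}

\begin{proof}
Let $Z_c=\log\rho_0(J_c)$. Since $\exp(u)=z+u+O(t^3)$ for $u=O(t)$, we have $Z=\bc t+O(t^3)$. Suppose that $Y\neq Z$, and write
\[
Y-Z=\mathbf{e}\,t^k+O(t^{k+1}),
\]
where $k\geq3$ and $\mathbf{e}\in\CC^C$ is nonzero.

If $M$ is a Lie monomial of weight $W$, then $M(1,Y)-M(1,Z)$ has order at least $W+k-2$. Its term of that order is the derivative of $M(1,\cdot)$ at $\bc t$ in the direction $\mathbf{e}t^k$. Apply this first to the equation $R_j(1,Y)-R_j(1,Z)=0$. The coefficient of $t^{k+1}$ is $-kE_j(\mathbf{e})$. By condition (4), $\mathbf{e}=\nu\bc$ for some $\nu\neq0$.

Now apply it to $R$. By~\eqref{eq:P} and Lemma~\ref{lem:leading},
\[
P(1,\bc u)=u'''+6\big(uu''-(u')^2\big).
\]
The derivative of this expression at $u=t$ in the direction $t^k$ is
\[
\big(-k(k+1)(k+2)+6(k^2-k+2)\big)\,t^{k+3}=-(k-2)(k^2-k+6)\,t^{k+3}.
\]
The coefficient of $t^{k+3}$ in $R(1,Y)-R(1,Z)$ is therefore $-\nu(k-2)(k^2-k+6)$. This is nonzero for $k\geq3$, although both $R(1,Y)$ and $R(1,Z)$ vanish. Hence $Y=Z$.
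\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $\rho$ be admissible. By Lemma~\ref{lem:leading}, $1/X=1+O(t^2)$. So $1/X$ has a primitive $h\in\GG$ with respect to $z$, and $h\exp(aX)h^{-1}=T_a$ for all $a$. After conjugating by $h$, we may assume that $X=1$.

Applying Lemma~\ref{lem:leading} to this new solution gives $Y=\bc(t+\gamma t^2)+O(t^3)$. Conjugation by a translation fixes $X$, and it allows us to replace $Y(z)$ by $Y(z+\gamma)=\bc t+O(t^3)$. Lemma~\ref{lem:unique} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both groups are non-abelian, because $T_1J_1\neq J_1T_1$. A formal solution of~\eqref{eq:golden} or of~\eqref{eq:integral} defines a solution $\rho:\WW\to\GG$ for the corresponding data of Proposition~\ref{prop:check}. In the case of~\eqref{eq:golden}, the commutation relation ensures that $\rho$ is well defined on the translations.

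Agreement modulo $x^3$ means agreement modulo $t$ in the coordinate $z$. If moreover the image of $\rho$ is non-abelian, then some $\rho(J_c)$ is not the identity. Thus $\rho$ is admissible, and Theorem~\ref{thm:criterion} applies. Finally, agreement modulo $x^4$ implies that $\rho(J_1)=z+t+O(t^2)\neq\id$, so in that case too $\rho$ is admissible.
\end{proof}

We close with the proof of Corollary~\ref{cor:betti}. It uses three known results.
\begin{itemize}
\item Let $\Gamma$ be residually torsion-free nilpotent. Then the Linnell ring of $\QQ[\Gamma]$ is a division ring~\cite{JL}, and it is the universal division ring of fractions of $\QQ[\Gamma]$~\cite{Ja}. That is, the von Neumann rank of a matrix over $\QQ[\Gamma]$ is at least the rank of its image under any ring homomorphism to a division ring. Applied to Fox matrices, this gives
\[
b_1^{(2)}(\Gamma)\leq\dim_KH^1(\Gamma;K_\chi)
\]
whenever $\Gamma$ is finitely generated, $K$ is a field of characteristic zero, and $\chi:\Gamma\to K^\times$ is a nontrivial character.
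\item A non-abelian, finitely generated, fully residually free group has positive first $\ell^2$-Betti number~\cite{Pi}.
\item A residually free group in which commutation is transitive on the nontrivial elements is fully residually free~\cite{Ba}.
\end{itemize}

\begin{proof}[Proof of Corollary~\ref{cor:betti}]
Let $\Gamma=\rho_0(\WW)$ be one of the two groups. Truncation of series shows that $\Gamma$ is residually torsion-free nilpotent. The homomorphism $\tau$ descends to $\Gamma$ as the constant term. Put $K=\CC((\xi))$ and $\chi=e^{\tau\xi}$. We show that $H^1(\Gamma;K_\chi)=0$.

Let $s:\Gamma\to K$ be a cocycle, written so that $s(gg')=\chi(g')s(g)+s(g')$. Since $\chi(T_1)\neq1$, we may subtract a coboundary and assume that $s(T_1)=0$. As $T_a$ commutes with $T_1$, it follows that $s(T_a)=0$ for all $a\in\Lambda$. By~\eqref{eq:cocycle}, the value of $s$ on a word is then its symbol evaluated at $y=(s(J_c))_{c\in C}$.

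Suppose that $y\neq0$. After scaling, we may write $y=y^{(0)}+\xi y^{(1)}+\xi^2y^{(2)}+\cdots$ with $y^{(0)}\neq0$. Conditions (1) and (3) of Convention~\ref{conv} give
\[
E_j(y^{(0)})=0\qquad\text{and}\qquad E_j(6y^{(2)})+F_j(y^{(0)})=0
\]
for all $j$. By (4) we may rescale so that $y^{(0)}=\bc$, and this contradicts (5). Hence $y=0$, so $H^1(\Gamma;K_\chi)=0$ and $b_1^{(2)}(\Gamma)=0$.

Two nontrivial elements of $\GG$ commute exactly when their logarithms are proportional, so commutation is transitive on the nontrivial elements of $\Gamma$. If $\Gamma$ were residually free, it would be fully residually free. Being non-abelian, it would then have $b_1^{(2)}(\Gamma)>0$, which we have just excluded.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
{\sc B.~Baumslag}, {\em Residually free groups}, Proc. London Math. Soc. (3), 17 (1967), pp.~402--418.

\bibitem{Br}
{\sc A.~Brudnyi}, {\em Subgroups of the group of formal power series with the big powers condition}, arXiv:1908.04918, 2019.

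\bibitem{CCGS}
{\sc S.~Cantat, D.~Cerveau, V.~Guirardel, and J.~Souto}, {\em Surface groups in the group of germs of analytic diffeomorphisms in one variable}, Enseign. Math., 66 (2020), pp.~93--134.

\bibitem{CD}
{\sc D.~Cerveau and J.~D\'eserti}, {\em Algebraic properties of the group of germs of diffeomorphisms}, arXiv:2206.09652, 2022.

\bibitem{Cohen}
{\sc S.~D. Cohen}, {\em The group of translations and positive rational powers is free}, Quart. J. Math. Oxford (2), 46 (1995), pp.~21--93.

\bibitem{EV}
{\sc J.~\'Ecalle and B.~Vallet}, {\em Intertwined mappings}, Ann. Fac. Sci. Toulouse Math. (6), 13 (2004), pp.~291--376.

\bibitem{Fox}
{\sc R.~H. Fox}, {\em Free differential calculus. I. Derivation in the free group ring}, Ann. of Math. (2), 57 (1953), pp.~547--560.

\bibitem{Ja}
{\sc A.~Jaikin-Zapirain}, {\em The universality of Hughes-free division rings}, Selecta Math. (N.S.), 27 (2021), Paper No.~74.

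\bibitem{JL}
{\sc A.~Jaikin-Zapirain and D.~L\'opez-\'Alvarez}, {\em The strong Atiyah and L\"uck approximation conjectures for one-relator groups}, Math. Ann., 376 (2020), pp.~1741--1793.

\bibitem{MS}
{\sc A.~Medvedev and T.~Scanlon}, {\em Invariant varieties for polynomial dynamical systems}, Ann. of Math. (2), 179 (2014), pp.~81--177.

\bibitem{NY}
{\sc I.~Nakai and K.~Yanai}, {\em Relations of formal diffeomorphisms and the center problem}, Mosc. Math. J., 10 (2010), pp.~415--468.

\bibitem{Pi}
{\sc M.~Pichot}, {\em Semi-continuity of the first $\ell^2$-Betti number on the space of finitely generated groups}, Comment. Math. Helv., 81 (2006), pp.~643--652.

\bibitem{Ritt}
{\sc J.~F. Ritt}, {\em Prime and composite polynomials}, Trans. Amer. Math. Soc., 23 (1922), pp.~51--66.

\end{thebibliography}

\end{document}
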